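\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\Reg}{\mathcal R}
\newcommand{\Cone}{\mathcal C}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Kr}{\operatorname{Kr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Uniqueness and a Concave Variational Principle in the Inverse Eigenvalue Problem for Symmetric Toeplitz Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A real symmetric Toeplitz matrix is called regular if the eigenvalues of each leading principal submatrix are simple and alternate in parity, the largest being even. Landau proved that any $n$ distinct real numbers form the spectrum of a regular matrix. His degree argument leaves open whether this matrix is unique and how to find it.

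We prove that it is unique for every $n$. The regular matrices form an open convex cone, and the ordered spectrum is a real-analytic diffeomorphism of this cone onto the chamber $\lambda_1>\dots>\lambda_n$.

Finally, we recover the matrix from the maximum point of an explicit function of $n-1$ variables, which is strictly concave on a convex domain.
\end{abstract}

\section{INTRODUCTION}

Let $\T_n\cong\R^n$, $n\ge2$, be the space of real symmetric Toeplitz matrices $T=(t_{|a-b|})_{a,b=1}^n$. Every such matrix commutes with the reflection
$$
J e_a=e_{n+1-a},\qquad a=1,\dots,n.
$$
A vector $v$ is \emph{even} if $Jv=v$ and \emph{odd} if $Jv=-v$. An eigenvalue is even or odd if it has an eigenvector of that parity. We write $T_m$ for the leading $m\times m$ submatrix of $T$.

\begin{definition}[Landau]
A matrix $T\in\T_n$ is \emph{regular} if, for each $m\le n$, the eigenvalues of $T_m$ are simple and, taken in decreasing order, are even, odd, even, and so on.
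\end{definition}

Let $\Reg_n\subset\T_n$ be the open set of regular matrices, and let
$$
\Sp\colon\Reg_n\to W_n=\{\lambda\in\R^n\mid\lambda_1>\dots>\lambda_n\}
$$
assign to a matrix its spectrum. The inverse eigenvalue problem is to solve the equation $\Sp(T)=\lambda$. We show that it has exactly one solution and reduce it to a convex problem.

Subsection~\ref{sub:prev} reviews earlier work, and Subsection~\ref{sub:prelim} introduces a quadratic form used throughout. Section~\ref{sec:cone} identifies $\Reg_n$ with a convex cone. Section~\ref{sec:weights} attaches a concave function to each spectrum, and Section~\ref{sec:max} shows that regular matrices give its maximum points. The main theorems are in Section~\ref{sec:global}. Two technical lemmas are proved in Appendices A and B.

\subsection{Previously obtained results}\label{sub:prev}

The splitting into even and odd spectra was studied by Cantoni and Butler~\cite{CB} and by Delsarte and Genin~\cite{DG}, who also treated the inverse problem in small dimensions. Existence in all dimensions is due to Landau.

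\begin{theorem}[\cite{Landau}]
The mapping $\Sp\colon\Reg_n\to W_n$ is onto.
\end{theorem}

Landau's proof uses topological degree and is not constructive. Numerical methods were developed by Laurie~\cite{Laurie}, Trench~\cite{Trench} and Li~\cite{Li}, among others; see the survey~\cite{CG}. As far as we know, neither the injectivity of $\Sp$ nor the nonvanishing of its Jacobian has been proved for general $n$. We do not use Landau's theorem, and we obtain it again along the way.

The plan of our proof comes from the work of Ardentov and Sachkov~\cite{AS} on the cut locus in the Engel group. They use reflections to divide the domain of the exponential mapping into pieces bounded by symmetric strata, and apply the following theorem of Hadamard to each piece.

\begin{theorem}[\cite{KP}, Sec.~6.2]\label{th:had}
Let $X$ and $Y$ be connected manifolds of the same dimension, with $Y$ simply connected. Then every proper smooth mapping $X\to Y$ with everywhere invertible differential is a diffeomorphism.
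\end{theorem}

Here the reflection is $J$, and the part of the Maxwell strata is played by the matrices for which an even eigenvalue meets an odd one. In~\cite{AS} the Jacobians are controlled by explicit formulas in a fixed dimension. For arbitrary $n$ we need another source of nondegeneracy, and it is provided by the concave function of Section~\ref{sec:weights}. Proving uniqueness of a classical configuration by exhibiting it as such a maximum is an idea of Stieltjes; see~\cite[Sec.~6.7]{Szego}.

\subsection{Preliminary results on Toeplitz matrices}\label{sub:prelim}

The first lemma is well known, cf.~\cite{DG}.

\begin{lemma}\label{lem:inter}
Let $T\in\Reg_n$ and $2\le m\le n$. Every eigenvector of $T_m$ has nonzero first and last coordinates, and the eigenvalues of $T_{m-1}$ strictly interlace those of $T_m$.
\end{lemma}

\begin{proof}
An eigenvector of $T_m$ is even or odd, so its two end coordinates vanish together. Suppose it has the form $(0,\rho,0)$. Then $(0,\rho)$ and $(\rho,0)$ are independent eigenvectors of $T_{m-1}$ with the same eigenvalue, contrary to regularity.

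It follows that $\det(z-T_{m-1})/\det(z-T_m)=\ip{e_m}{(z-T_m)^{-1}e_m}$ has $m$ simple poles with positive residues. This gives strict interlacing.
\end{proof}

Put
$$
k=\lfloor n/2\rfloor,\qquad k'=n-1-k.
$$
Let $L^+$ (resp.\ $L^-$) be the space of vectors $(u,0)\in\R^n$ with $u\in\R^{n-1}$ even (resp.\ odd). Then $\dim L^+=k$, $\dim L^-=k'$, and $\R^n=L^+\oplus\R e_n\oplus L^-$ is an orthogonal decomposition. For a subspace $L$, let $\Sym L$ be the space of symmetric $n\times n$ matrices with range in $L$. A form on the zero space counts as both positive and negative definite, and an empty determinant equals $1$.

For symmetric matrices $V,V'$ set
\begin{equation}\label{eq:q}
q_T(V,V')=\tr(VJTV')-\tr(VJV'T).
\end{equation}
Take an orthonormal basis of common eigenvectors of $T$ and $J$, with eigenvalues $\lambda_i$ and $\varepsilon_i=\pm1$. In this basis
\begin{equation}\label{eq:qdiag}
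q_T(V,V')=\sum_{i,j}\varepsilon_i(\lambda_i-\lambda_j)V_{ij}V'_{ij}
=2\sum_{\varepsilon_i=1,\ \varepsilon_j=-1}(\lambda_i-\lambda_j)V_{ij}V'_{ij}.
\end{equation}
Thus $q_T$ is symmetric and depends only on the even--odd blocks of $V$ and $V'$. The space of such blocks has dimension
\begin{equation}\label{eq:dim}
k(k'+1)=\tfrac12k(k+1)+\tfrac12k'(k'+1)=\dim(\Sym L^+\oplus\Sym L^-).
\end{equation}

\begin{lemma}\label{lem:q}
Let $T\in\T_n$.
\begin{itemize}
\item[$1)$] The spaces $\Sym L^+$ and $\Sym L^-$ are $q_T$-orthogonal.
\item[$2)$] For $n\ge4$, the restriction of $q_T$ to $\Sym(L^\pm\cap e_1^\perp)$ is the form $q_{T_{n-2}}$ on the space $\Sym L^\pm$ of the problem of size $n-2$. For $n\le3$ we have $L^\pm\cap e_1^\perp=0$.
\item[$3)$] Let $u\in L^\pm$ be an eigenvector of $T_{n-1}$, so that $Tu=\mu u+\tau e_n$. Then
$$
q_T(uu^{\top},V)=\tau\ip{Ve_1}{u},\qquad V\in\Sym L^+\oplus\Sym L^-.
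$$
\end{itemize}
\end{lemma}

\begin{proof}
On matrices of rank one,
$$
q_T(rr^\top,ss^\top)=\ip{JTr}{s}\ip rs-\ip{Jr}{s}\ip{Tr}{s}.
$$
If $r\in L^+$ and $s\in L^-$, then $\ip rs=\ip{Tr}s=0$. This proves 1). For $r=u$ and $s\perp e_n$ the right-hand side equals $\tau\ip{e_1}s\ip us$, and 3) follows by linearity.

The subspace $\spn(e_2,\dots,e_{n-1})$ is $J$-invariant, and the compression of $T$ to it is $T_{n-2}$. The spaces $L^\pm\cap e_1^\perp$ consist of the vectors $(0,\rho,0,0)$ with $\rho\in\R^{n-3}$ even or odd. This proves 2).
\end{proof}

\section{Structure of the set of regular matrices}\label{sec:cone}

Define
$$
\Cone_n=\{T\in\T_n\mid q_T>0\text{ on }\Sym L^+,\ \ q_T<0\text{ on }\Sym L^-\},
$$
where the inequalities mean definiteness. Since $q_T$ is linear in $T$, the set $\Cone_n$ is an open convex cone.

\begin{lemma}\label{lem:RC}
$\Reg_n\subset\Cone_n$.
\end{lemma}

\begin{proof}
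Let $T\in\Reg_n$. Let $u_1,\dots,u_{n-1}\in e_n^\perp$ be orthonormal eigenvectors of $T_{n-1}$, with eigenvalues $\mu_1>\dots>\mu_{n-1}$. Then $u_l\in L^+$ for odd $l$ and $u_l\in L^-$ for even $l$.

Write $Tu_l=\mu_lu_l+\tau_le_n$. By Lemma~\ref{lem:inter}, $\mu_l$ is not an eigenvalue of $T$. Hence $\tau_l\ne0$ and
\begin{equation}\label{eq:ul}
u_l=-\tau_l(\mu_l-T)^{-1}e_n.
\end{equation}
Put $e_+=(e_1+e_n)/\sqrt2$, and denote restrictions to even vectors by the superscript $+$. The resolvent commutes with $J$, so Cramer's rule gives
$$
\ip{u_l}{e_1}=\ip{u_l}{e_1+e_n}=-\tau_l\ip{e_+}{(\mu_l-T)^{-1}e_+}
=-\tau_l\,\frac{\det(\mu_l-T^+_{n-2})}{\det(\mu_l-T^+)}.
$$
By Lemma~\ref{lem:inter}, exactly $l$ eigenvalues of $T$ and exactly $l-1$ eigenvalues of $T_{n-2}$ exceed $\mu_l$, and none equals it. By regularity, the numbers of even ones among them are $\lceil l/2\rceil$ and $\lceil(l-1)/2\rceil$. These add up to $l$, so the last fraction has sign $(-1)^l$. Therefore
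$$
(-1)^{l-1}q_T(u_lu_l^\top,u_lu_l^\top)=(-1)^{l-1}\tau_l\ip{u_l}{e_1}>0.
$$

The mapping $V\mapsto Ve_1$ from $\Sym L^\pm$ to $L^\pm$ has kernel $\Sym(L^\pm\cap e_1^\perp)$. It sends the matrices $u_lu_l^\top$ with $u_l\in L^\pm$ to a basis of $L^\pm$. Hence
$$
\Sym L^\pm=\Sym(L^\pm\cap e_1^\perp)\oplus\bigoplus_{u_l\in L^\pm}\R\,u_lu_l^\top.
$$
The summands are $q_T$-orthogonal by item 3) of Lemma~\ref{lem:q}. The form has the required sign on each line, as just shown. It has the required sign on the first summand by item 2) and induction on $n$.
\end{proof}

\begin{lemma}\label{lem:nocross}
If $T\in\Cone_n$, then no $T_m$, $m\le n$, has an eigenvalue that is both even and odd.
\end{lemma}

\begin{proof}
By item 1) of Lemma~\ref{lem:q}, the form $q_T$ is nondegenerate on $\Sym L^+\oplus\Sym L^-$. In view of~\eqref{eq:dim}, all the coefficients in the last sum of~\eqref{eq:qdiag} are nonzero. This is the claim for $m=n$.

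Suppose that $u\in L^+$ and $v\in L^-$ are unit eigenvectors of $T_{n-1}$ with a common eigenvalue $\mu$. Write $(T-\mu)u=\tau e_n$ and $(T-\mu)v=\tau'e_n$. From $\ip{(T-\mu)u}{Jv}=\ip{Ju}{(T-\mu)v}$ we get $\tau\ip v{e_1}=\tau'\ip u{e_1}$. Thus
$$
q_T(uu^\top,uu^\top)\,q_T(vv^\top,vv^\top)=\tau\ip u{e_1}\,\tau'\ip v{e_1}=\tau^2\ip v{e_1}^2\ge0,
$$
which is impossible for $T\in\Cone_n$. This is the claim for $m=n-1$.

The case $m=1$ is trivial. For $n\ge4$ we have $T_{n-2}\in\Cone_{n-2}$ by Lemma~\ref{lem:q}, and induction completes the proof.
\end{proof}

The two lemmas give the following description.

\begin{theorem}\label{th:cone}
We have $\Reg_n=\Cone_n$, so $\Reg_n$ is a nonempty open convex cone. The mapping $\Sp\colon\Reg_n\to W_n$ is proper.
\end{theorem}

\begin{proof}
The matrix with $t_1=1$ and all other $t_j=0$ is regular. Indeed, its submatrix of size $m$ has eigenvalues $2\cos\frac{\pi l}{m+1}$ and eigenvectors $\big(\sin\frac{\pi la}{m+1}\big)_{a=1}^m$ of parity $(-1)^{l-1}$. So $\Reg_n$ is a nonempty open subset of $\Cone_n$.

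For a limit of regular matrices, the even and odd eigenvalues of each $T_m$ alternate with weak inequalities. If the limit lies in $\Cone_n$, these inequalities are strict by Lemma~\ref{lem:nocross}. Thus $\Reg_n$ is closed in the connected set $\Cone_n$, and the two sets coincide.

Now consider a sequence of regular matrices whose spectra converge to $\lambda\in W_n$. It is bounded, so a subsequence converges to some $T\in\T_n$ with spectrum $\lambda$. We must show that $T\in\Cone_n$.

The mapping that sends $V\in\Sym L^+\oplus\Sym L^-$ to its even--odd block does not depend on $T$. It is injective because $\Cone_n\ne\emptyset$, and hence bijective by~\eqref{eq:dim}. The spectrum of $T$ is simple, so~\eqref{eq:qdiag} shows that $q_T$ is nondegenerate on $\Sym L^+\oplus\Sym L^-$. The two summands are orthogonal, and $q_T$ is semidefinite with the required sign on each of them. Hence it is definite on each, and $T\in\Cone_n$.
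\end{proof}

\section{Structure of the space of weights}\label{sec:weights}

Fix $\lambda\in W_n$ and put
$$
D=\diag(\lambda_1,\dots,\lambda_n),\qquad E=\diag(1,-1,1,\dots),\qquad \chi(z)=\prod_i(z-\lambda_i).
$$
For a vector $w$ of positive weights, let
$$
\Delta_m(w)=\det\Big(\sum_iw_i\lambda_i^{a+b}\Big)_{a,b=0}^{m-1}.
$$
Consider the symmetric polynomials $P(s,t)$ of degree less than $m$ in each variable. Let $H_m(w)$ be the matrix, in the basis of monomial symmetric polynomials, of the quadratic form
\begin{equation}\label{eq:H}
P\mapsto\sum_{i\text{ odd},\ j\text{ even}}w_iw_j(\lambda_i-\lambda_j)P(\lambda_i,\lambda_j)^2.
\end{equation}
Set
$$
\Phi_m(w)=\log|\det H_m(w)|-\frac{m+1}2\log\Delta_m(w)-\frac m2\log\Delta_{m+1}(w).
$$

\begin{definition}
For $\xi\in\R^n$ put $w_i=e^{\xi_i}$ and $w_i^*=1/\big(w_i\chi'(\lambda_i)^2\big)$. Define
\begin{gather*}
\Omega_\lambda=\{\xi\in\R^n\mid H_k(w)>0,\ H_{k'}(w^*)<0\},\\
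F_\lambda(\xi)=\Phi_k(w)+\Phi_{k'}(w^*),\qquad\xi\in\Omega_\lambda.
\end{gather*}
\end{definition}

The dual weights $w^*$ are familiar from the theory of discrete orthogonal polynomials~\cite{dBS}. By homogeneity, $\Omega_\lambda$ and $F_\lambda$ are invariant under translations along $\mathbf 1=(1,\dots,1)$.

The function $F_\lambda$ has a geometric meaning. Introduce the vectors $d$ and $d^*$ with coordinates
$$
d_i=\sqrt{w_i},\qquad d_i^*=\frac1{d_i\chi'(\lambda_i)}.
$$
For a vector $y$ let $K_m(y)=\spn(y,Dy,\dots,D^{m-1}y)$. Since $\sum_i\lambda_i^a/\chi'(\lambda_i)=0$ for $0\le a\le n-2$, we have $K_m(d)^\perp=K_{n-m}(d^*)$. Let $\beta$ be a unit vector in $K_{k+1}(d)$ orthogonal to $K_k(d)$. Then we have an orthogonal decomposition
\begin{equation}\label{eq:dec}
\R^n=K_k(d)\oplus\R\beta\oplus K_{k'}(d^*).
\end{equation}
Let $E'$ be the reflection equal to $1$ on the first two summands and to $-1$ on the third. Put
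\begin{equation}\label{eq:M}
U=EE',\qquad M(\lambda,\xi)=\big(\ip{DU^a\beta}{U^b\beta}\big)_{a,b=1}^n.
\end{equation}
The matrix $M$ does not depend on the sign of $\beta$. It is real-analytic in $(\lambda,\xi)$ and invariant under translations of $\xi$ along $\mathbf 1$.

Lemma~\ref{lem:det} is proved in Appendix A, and Lemma~\ref{lem:conc} in Appendix B.

\begin{lemma}\label{lem:det}
There is a constant $c_n$, depending only on $n$, such that
$$
F_\lambda(\xi)=c_n+\log\big|\det(U\beta,U^2\beta,\dots,U^n\beta)\big|,\qquad\xi\in\Omega_\lambda.
$$
\end{lemma}

\begin{lemma}\label{lem:conc}
Suppose that $\Omega_\lambda\ne\emptyset$.
\begin{itemize}
\item[$1)$] The set $\Omega_\lambda$ is convex and the function $F_\lambda$ is concave.
\item[$2)$] At each point of $\Omega_\lambda$ the Hessian of $F_\lambda$ has kernel $\R\mathbf 1$.
\item[$3)$] The point with coordinates $\xi_i=(-1)^i\,i\rho$ belongs to $\Omega_\lambda$ for all large $\rho$.
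\end{itemize}
\end{lemma}

The matrix $U$ is orthogonal, so the vectors $U^a\beta$ have unit length. Hadamard's determinant inequality now gives the result of this section.

\begin{theorem}\label{th:F}
We have $F_\lambda\le c_n$ on $\Omega_\lambda$, with equality exactly when the vectors $U\beta,\dots,U^n\beta$ are orthonormal. Modulo $\R\mathbf 1$ there is at most one such point, and it is a nondegenerate maximum.
\end{theorem}

\section{Weights of a regular matrix}\label{sec:max}

Let $T\in\Reg_n$ and $\lambda=\Sp(T)$. Let $v_1,\dots,v_n$ be the corresponding unit eigenvectors. Denote by
$$
\pi(z)=\prod_{l\text{ odd}}(z-\mu_l)
$$
the polynomial of degree $k$ whose roots are the even eigenvalues of $T_{n-1}$. By Lemma~\ref{lem:inter}, the formula
$$
\xi_i(T)=\log\frac{\ip{v_i}{e_n}^2}{\pi(\lambda_i)^2},\qquad i=1,\dots,n,
$$
defines a real-analytic mapping $\Reg_n\to\R^n$.

\begin{lemma}\label{lem:max}
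We have $\xi(T)\in\Omega_\lambda$, \ $F_\lambda(\xi(T))=c_n$, and $T=M(\lambda,\xi(T))$.
\end{lemma}

\begin{proof}
Let $O$ be the orthogonal matrix with rows $v_i^\top$. Then $OTO^\top=D$ and $OJO^\top=E$. Choose the signs of the $v_i$ so that $O\pi(T)^{-1}e_n$ has positive coordinates. This vector is then the vector $d$ associated with $\xi(T)$.

By~\eqref{eq:ul}, the space $L^+$ is spanned by the vectors $(\mu_l-T)^{-1}e_n$ with $l$ odd. Partial fractions give $OL^+=K_k(d)$. The unit vector $Oe_n=\pi(D)d$ lies in $K_{k+1}(d)$ and is orthogonal to $K_k(d)$, so we may take $\beta=Oe_n$. Then $OL^-=K_{k'}(d^*)$ by~\eqref{eq:dec}.

The elements of $\Sym K_k(d)$ are the matrices $\big(d_id_jP(\lambda_i,\lambda_j)\big)$ with $P$ symmetric of degree less than $k$ in each variable. So, by~\eqref{eq:qdiag}, the form $q_T$ on $\Sym L^+$ has matrix $2H_k(w)$. In the same way, $q_T$ on $\Sym L^-$ has matrix $2H_{k'}(w^*)$. Lemma~\ref{lem:RC} gives $\xi(T)\in\Omega_\lambda$.

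The reflection $O^\top E'O$ equals $1$ on $L^+\oplus\R e_n$ and $-1$ on $L^-$. Thus it fixes $e_n$ and sends $e_a$ to $e_{n-a}$ for $a<n$. Composing with $J$, we see that $O^\top UO$ is the cyclic shift
$$
e_n\mapsto e_1\mapsto e_2\mapsto\dots\mapsto e_n.
$$
Hence $U^a\beta=Oe_a$ for $a=1,\dots,n$. These vectors are orthonormal, and $\ip{DU^a\beta}{U^b\beta}=\ip{Te_a}{e_b}$. It remains to apply Theorem~\ref{th:F}.
\end{proof}

\begin{example}
Let $n=3$ and $\lambda=(\sqrt2,0,-\sqrt2)$. Then $\Omega_\lambda=\{w_1>w_3\}$, and $e^{2F_\lambda}$ is a constant multiple of
$$
\frac{(w_1-w_3)^4\,w_1w_2^3w_3}{(w_1+w_2+w_3)^3\,(w_1w_2+w_2w_3+4w_1w_3)^3}.
$$
The maximum is attained on the ray through $w=(3+2\sqrt2,\,2,\,3-2\sqrt2)$. It corresponds to the matrix with $(t_0,t_1,t_2)=(0,1,0)$.
\end{example}

\section{Global structure of the spectral mapping}\label{sec:global}

We can now verify all the hypotheses of Hadamard's theorem.

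\begin{theorem}\label{th:main}
For every $n\ge2$ the mapping $\Sp\colon\Reg_n\to W_n$ is a real-analytic diffeomorphism. In particular, any $n$ distinct real numbers are the eigenvalues of exactly one regular Toeplitz matrix.
\end{theorem}

\begin{proof}
The sets $\Reg_n$ and $W_n$ are open and convex, and $\Sp$ is proper, by Theorem~\ref{th:cone}. The mapping is real-analytic because the eigenvalues are simple. It remains to prove that its differential is injective.

Let $T\in\Reg_n$, and let $\dot T\in\T_n$ lie in the kernel of $d_T\Sp$. For small $s$ put
$$
T(s)=T+s\dot T,\qquad\lambda(s)=\Sp(T(s)),\qquad\xi(s)=\xi(T(s)).
$$
Then $\lambda'(0)=0$. By Lemma~\ref{lem:max} and Theorem~\ref{th:F}, the point $\xi(s)$ maximizes $F_{\lambda(s)}$ on the open set $\Omega_{\lambda(s)}$. Hence
$$
\nabla F_{\lambda(s)}(\xi(s))=0.
$$
The function $F$ is jointly analytic in $(\lambda,\xi)$. Differentiating at $s=0$, we find that $\xi'(0)$ lies in the kernel of the Hessian of $F_{\lambda(0)}$. So $\xi'(0)\in\R\mathbf 1$ by Lemma~\ref{lem:conc}.

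Now differentiate the identity $T(s)=M(\lambda(s),\xi(s))$. Since $M$ is invariant under translations along $\mathbf 1$, we obtain $\dot T=0$. Theorem~\ref{th:had} applies, and the inverse mapping is analytic by the inverse function theorem.
\end{proof}

The inverse mapping is described by a variational principle.

\begin{theorem}\label{th:var}
Let $\lambda\in W_n$. The set $\Omega_\lambda/\R\mathbf 1$ is nonempty and convex. On this set the function $F_\lambda$ is strictly concave, has compact superlevel sets, and has exactly one critical point $\hat\xi$, its maximum. The regular Toeplitz matrix with spectrum $\lambda$ is
$$
\Sp^{-1}(\lambda)=M(\lambda,\hat\xi).
$$
\end{theorem}

\begin{proof}
Let $T=\Sp^{-1}(\lambda)$ and $\hat\xi=\xi(T)$. Everything except compactness follows from Lemmas~\ref{lem:conc} and~\ref{lem:max} and Theorem~\ref{th:F}.

At a boundary point of $\Omega_\lambda$ one of the matrices $H_k(w)$, $H_{k'}(w^*)$ is singular, so $F_\lambda\to-\infty$ there. Thus the superlevel sets are closed and convex. An unbounded one would contain a ray issuing from $\hat\xi$. A concave function bounded below on a ray is nondecreasing along it, which contradicts the uniqueness of the maximum.
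\end{proof}

Item 3) of Lemma~\ref{lem:conc} supplies a starting point for the maximization. Theorem~\ref{th:main} also has a direct consequence for Newton's method and for continuation.

\begin{corollary}
The Jacobian matrix $(\partial\lambda_i/\partial t_j)$ is invertible at every regular matrix. For any $T^0\in\Reg_n$ and $\lambda\in W_n$, the solution of
$$
\frac{dT}{ds}=(d_T\Sp)^{-1}\big(\lambda-\Sp(T^0)\big),\qquad T(0)=T^0,
$$
exists in $\Reg_n$ for $0\le s\le1$ and satisfies $\Sp(T(1))=\lambda$.
\end{corollary}

\begin{proof}
The solution is $T(s)=\Sp^{-1}\big((1-s)\Sp(T^0)+s\lambda\big)$.
\end{proof}

\section{Conclusion}

Regularity selects exactly one real symmetric Toeplitz matrix with a given simple spectrum. This matrix depends analytically on the spectrum and is found by maximizing a concave function.

Some selection is necessary: already for $n=2$, replacing $t_1$ by $-t_1$ preserves the spectrum. By Theorem~\ref{th:main} and a limit argument, a spectrum with repeated values is realized in the closure of $\Reg_n$. We make no claim of uniqueness for such spectra.

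\section*{APPENDIX A}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Here we prove Lemma~\ref{lem:det}. The sign $\doteq$ denotes equality up to a positive factor that depends only on the dimensions. For a symmetric operator $X$ on an $m$-dimensional Euclidean space and a vector $y$ in that space, put
$$
\Kr(X,y)=|\det(y,Xy,\dots,X^{m-1}y)|.
$$

\begin{lemma}\label{lem:fact}
Let $d\in\R^n$ have nonzero coordinates, let $w_i=d_i^2$, and let $1\le m\le n-1$. Let $\Pi$ be the orthogonal projection onto $L=K_m(d)$, and let $\beta$ be a unit vector in $K_{m+1}(d)$ orthogonal to $L$. Put $C=\Pi E|_L$ and $b=\Pi E\beta$. Then
$$
e^{\Phi_m(w)}\doteq\Kr(C,b).
$$
\end{lemma}

\begin{proof}
Let $q$ be the form~\eqref{eq:q} with $D,E$ in place of $T,J$, restricted to $\Sym L$. Put $\Lambda=\Pi D|_L$ and $x=\Pi D\beta$. Since $DL\subset L\oplus\R\beta$, we have $Dy=\Lambda y+\ip xy\beta$ for $y\in L$. Hence $\Pi ED|_L=C\Lambda+bx^\top$, and
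$$
q(V,V')=\tr(VC\Lambda V')-\tr(VCV'\Lambda)+\ip{Vb}{V'x}.
$$
Expanding the commutators and using the invariance of the trace under transposition, we can rewrite this as
\begin{equation}\label{eq:fact}
2q(V,V')=\tr\big([V,C]^\top[V',\Lambda]\big)+2\ip{Vb}{V'x}.
\end{equation}

For a symmetric operator $X$ on $L$ and $y\in L$, consider the mapping $V\mapsto([V,X],Vy)$. It sends $\Sym L$ to the direct sum of the skew-symmetric operators on $L$ and $L$ itself, which has the same dimension. Take an orthonormal eigenbasis of $X$, with eigenvalues $x_a$. The commutator multiplies each off-diagonal entry $V_{ab}$ by $x_b-x_a$ and does not involve the diagonal entries. The entry $V_{aa}$ contributes $y_aV_{aa}$ to the $a$th coordinate of $Vy$. The mapping is therefore block triangular, and the modulus of its determinant is, up to a dimensional factor,
$$
\prod_{a<b}|x_a-x_b|\prod_a|y_a|=\Kr(X,y).
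$$
By~\eqref{eq:fact}, in an orthonormal basis of $\Sym L$,
\begin{equation}\label{eq:detq}
|\det q|\doteq\Kr(C,b)\Kr(\Lambda,x).
\end{equation}

Apply the Gram--Schmidt process to $d,Dd,\dots,D^md$. Let $p_0,\dots,p_m$ be the resulting unit vectors, and let $h_j=\ip{D^jd}{p_j}>0$. Then $\Delta_j=h_0^2\cdots h_{j-1}^2$. In the basis $p_0,\dots,p_{m-1}$ the operator $\Lambda$ is tridiagonal with off-diagonal entries $h_j/h_{j-1}$, and $x=\pm(h_m/h_{m-1})p_{m-1}$. The vectors $\Lambda^jx$ thus form a triangular system, and
\begin{equation}\label{eq:kr}
\Kr(\Lambda,x)=\frac{h_m^m}{h_0\cdots h_{m-1}}=\Delta_{m+1}^{m/2}\,\Delta_m^{-(m+1)/2}.
\end{equation}

Finally, $2H_m(w)$ is the matrix of $q$ in the basis of $\Sym L$ induced by the basis $d,\dots,D^{m-1}d$ of $L$. The latter has volume $\Delta_m^{1/2}$. A change of basis of $L$ with determinant $g$ induces one of $\Sym L$ with determinant $g^{m+1}$. So $|\det H_m(w)|\doteq\Delta_m^{m+1}|\det q|$. Together with~\eqref{eq:detq} and~\eqref{eq:kr} this gives
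$$
|\det H_m(w)|\doteq\Kr(C,b)\,\Delta_m^{(m+1)/2}\Delta_{m+1}^{m/2},
$$
as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:det}]
Put $L=K_k(d)$ and $L^*=K_{k'}(d^*)$. Note that $K_{k'+1}(d^*)=L^*\oplus\R\beta$, so the same vector $\beta$ serves for both spaces. Let $(C,b)$ and $(C^*,b^*)$ be the pairs that Lemma~\ref{lem:fact} associates with $L$ and $L^*$. Then
$$
e^{F_\lambda(\xi)}\doteq\Kr(C,b)\Kr(C^*,b^*).
$$
For $n=2$ we have $k'=0$ and $\Phi_0=0$, and the second factor is $1$.

The operator $A=(U+U^{-1})/2=(EE'+E'E)/2$ commutes with $E'$. On $L\oplus\R\beta$ it is the compression of $E$, and on $L^*$ it equals $-C^*$. Since $E'U^j\beta=U^{-j}\beta$, we have
$$
f_j=\tfrac12(U^j+U^{-j})\beta\in L\oplus\R\beta,\qquad g_j=\tfrac12(U^j-U^{-j})\beta\in L^*.
$$
Moreover, $g_1=\frac12(1-E')E\beta=b^*$. The Chebyshev recurrence shows that $f_j$ is obtained from $\beta$ by applying a fixed polynomial of degree $j$ in $A$. Likewise, $g_j$ is obtained from $b^*$ by applying a fixed polynomial of degree $j-1$ in $A$.

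As $U$ is orthogonal and $k+k'+1=n$,
$$
|\det(U\beta,\dots,U^n\beta)|=|\det(U^{-k'}\beta,\dots,U^k\beta)|.
$$
Column operations with constant coefficients replace the vectors on the right by $g_1,\dots,g_{k'}$ and $f_0,\dots,f_{k'}$, together with $f_k+g_k$ when $k=k'+1$. The resulting matrix is block triangular with respect to the splitting into $L^*$ and $L\oplus\R\beta$. Therefore
$$
|\det(U\beta,\dots,U^n\beta)|\doteq|\det(\beta,A\beta,\dots,A^k\beta)|\cdot\Kr(C^*,b^*),
$$
where the first determinant on the right is taken in $L\oplus\R\beta$. By induction on $j\ge1$, the vector $A^j\beta-C^{j-1}b$ lies in $\spn(\beta,b,\dots,C^{j-2}b)$. Hence that determinant has modulus $\Kr(C,b)$, and the lemma follows.
\end{proof}

\section*{APPENDIX B}
\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}

Here we prove Lemma~\ref{lem:conc}. The point is that the form~\eqref{eq:H} with $m=k$ has exactly as many positive terms as it has variables.

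\begin{proof}[Proof of Lemma~\ref{lem:conc}]
Divide the pairs $e=(i,j)$ with $i$ odd and $j$ even into the sets $I_+=\{i<j\}$ and $I_-=\{i>j\}$. The coefficient $\lambda_i-\lambda_j$ is positive on $I_+$ and negative on $I_-$. Counting the pairs gives
$$
|I_+|=\tfrac12k(k+1),\qquad|I_-|=\tfrac12k'(k'+1).
$$
These numbers are the sizes of $H_k$ and $H_{k'}$.

Put $y_e=|\lambda_i-\lambda_j|^{1/2}P(\lambda_i,\lambda_j)$ and $a_e=\xi_i+\xi_j$. Take $m=k$ in~\eqref{eq:H}. The form is positive definite for some $w$, so a nonzero $P$ cannot have $y_e=0$ for all $e\in I_+$. Hence $y=(y_e)_{e\in I_+}$ is a coordinate system on the space of polynomials. We have $y_f=(Gy)_f$ for $f\in I_-$, where the matrix $G$ does not depend on $\xi$. The form becomes
$$
\sum_{e\in I_+}\exp(a_e)\,y_e^2-\sum_{f\in I_-}\exp(a_f)\,(Gy)_f^2.
$$
Let $G(\xi)$ be the matrix with entries $\exp\big((a_f-a_e)/2\big)G_{fe}$. Then $H_k(w)>0$ if and only if the operator norm of $G(\xi)$ is less than $1$. In that case
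\begin{equation}\label{eq:series}
\log\det H_k(w)=\mathrm{const}+\sum_{e\in I_+}a_e-\sum_{p\ge1}\frac1p\tr\big(G(\xi)^\top G(\xi)\big)^p.
\end{equation}

For $\xi,\eta\in\R^n$ the matrix function $z\mapsto G(\xi+z\eta)$ is entire. It differs from $G(\xi+\eta\operatorname{Re}z)$ by diagonal unitary factors on the left and on the right. By the three lines theorem, every unitarily invariant norm of $G(\xi)$ is a logarithmically convex function of $\xi$, unless $G=0$.

For the operator norm this shows that the set $\{H_k(w)>0\}$ is convex. For the Schatten norm of order $2p$ it shows that each trace in~\eqref{eq:series} is convex. Hence $\log\det H_k(w)$ is concave in $\xi$.

The same argument applies to $-H_{k'}(w^*)$ with $I_+$ and $I_-$ interchanged, because $\log w_i^*=-\xi_i+\mathrm{const}$. Thus $\Omega_\lambda$ is convex, and $\log|\det H_{k'}(w^*)|$ is concave on it.

By the Cauchy--Binet formula,
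$$
\Delta_m(w)=\sum_{|S|=m}\exp\Big(\sum_{i\in S}\xi_i\Big)\prod_{i<j,\ i,j\in S}(\lambda_i-\lambda_j)^2.
$$
The second derivative of $\log\Delta_m(w)$ in a direction $\eta$ is the variance of $\sum_{i\in S}\eta_i$ under a probability distribution that charges every $m$-element set $S$. So the functions $\log\Delta_m(w)$ and $\log\Delta_m(w^*)$ are convex in $\xi$. They enter $F_\lambda$ with nonpositive coefficients, and item 1) follows.

For $m=k$ the coefficient is negative. Since $1\le k\le n-1$, the variance vanishes only for $\eta\in\R\mathbf 1$. Together with the invariance of $F_\lambda$ along $\mathbf 1$, this proves item 2).

Finally, let $\xi_i=(-1)^i\,i\rho$ with $\rho>0$. Then $a_{(i,j)}=(j-i)\rho$, which is at least $\rho$ on $I_+$ and at most $-\rho$ on $I_-$. Hence $\|G(\xi)\|\le e^{-\rho}\|G\|<1$ for large $\rho$. For the dual weights both the signs of the exponents and the roles of $I_\pm$ are reversed, so the same estimate holds up to a constant factor. This proves item 3).
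\end{proof}

\end{document}
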